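\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\labelenumi}{(\roman{enumi})}

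\begin{document}

\title[Optimal $\ell$-torsion bounds]{The optimal bound for the $\ell$-torsion in the class group of an $\ell$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kl\"uners and Wang bounded the $\ell$-rank of the class group of an extension of number fields whose Galois group is an $\ell$-group. We determine the exact maximum of this rank in terms of the Galois group, the tame inertia groups and the $\ell$-rank of the class group of the base field. We then prove that, over every fixed base field without a primitive $\ell$-th root of unity, the bound is attained infinitely often for every transitive $\ell$-group. For $\ell=2$ we find the maximal order of the rank as a function of the discriminant.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\ell$ is a prime and $E/F$ is an extension of number fields of degree $n>1$. We write $D$ for the absolute norm of its discriminant, and $G=\Gal(E/F)\le S_n$ for the Galois group of its normal closure. We call $E/F$ an $\ell$-extension if $G$ is an $\ell$-group. For these extensions Kl\"uners and Wang \cite{KW} proved the $\ell$-torsion conjecture $|\Cl_E[\ell]|=O_{\epsilon,F,n}(D^\epsilon)$; see also \cite{Gras}. If $n=\ell^r$, $d=[F:\Q]$ and $t$ places ramify, their bounds are
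\begin{equation}\label{eq:KW}
\rk_\ell\Cl_E\le n\rk_\ell\Cl_F+rnt,\qquad
\rk_\ell\Cl_E\le n\rk_\ell\Cl_F+1.3841\,rnd\,\frac{\log D}{\log\log D}.
\end{equation}
Our aim is the optimal form of these inequalities.

\begin{definition}
For $I\le S_n$ let $\ind(I)$ be $n$ minus the number of orbits of $I$, and put $\ind(g)=\ind(\langle g\rangle)$. We say that $E/F$ has \emph{type} $(G;g_1,\dots,g_t)$ if $\Gal(E/F)=G$, exactly $t$ places ramify, these are finite and tame, and their inertia groups are conjugate to $\langle g_1\rangle,\dots,\langle g_t\rangle$.
\end{definition}

\begin{theorem}\label{thm:bound}
Let $G\le S_n$ be a transitive $\ell$-group.
\begin{enumerate}
\item Let $\Gal(E/F)=G$, and let $I_v\le G$ be an inertia group at the finite or infinite place $v$ of $F$. Then
\begin{equation}\label{eq:bound}
\rk_\ell\Cl_E-1\le n(\rk_\ell\Cl_F-1)+\sum_v\ind(I_v).
\end{equation}
\item Let $\rho\ge0$, and let $g_1,\dots,g_t\in G\setminus\{1\}$ generate $G$ together with $\rho$ further elements. Then there is an extension $E/F$ of type $(G;g_1,\dots,g_t)$ with $\rk_\ell\Cl_F=\rho$ for which \eqref{eq:bound} is an equality.
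\end{enumerate}
\end{theorem}

The hypothesis in (ii) is necessary for such an extension to exist at all. So the theorem gives the exact maximum of $\rk_\ell\Cl_E$ for every $\ell$, every type and every value of $\rk_\ell\Cl_F$.

Part (i) is the easy half. Over $\Q$ it is due to Koymans and Pagano \cite{KP1} for multiquadratic fields and to Liu \cite[Theorem 1.3]{Liu} for Galois extensions. The difficulty is to attain the bound, above all when $F$ is given in advance. Over $\Q$, genus theory does this for quadratic fields. Koymans and Pagano \cite{KP2} did it for fields $\Q(\sqrt{a_1},\dots,\sqrt{a_k})$ of every degree, with even numbers of prime factors of the $a_i$. Liu \cite[Question (II)]{Liu} asks whether the bound is sharp for a given type, and leaves this open already for cyclic groups. Our main result treats all transitive $\ell$-groups.

\begin{theorem}\label{thm:fixed}
Let $F$ be a number field with $\zeta_\ell\notin F$, let $G\le S_n$ be a transitive $\ell$-group, and put $m=(\ell^2n)^{n-1}$. Let $g_1,\dots,g_t\in G\setminus\{1\}$ be a list of generators of $G$ in which the multiplicity of each element is divisible by $m$. Then there are infinitely many extensions $E/F$ of type $(G;g_1,\dots,g_t)$ with
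\[
\rk_\ell\Cl_E-1=n(\rk_\ell\Cl_F-1)+\sum_{i=1}^t\ind(g_i).
\]
\end{theorem}

For example, let $\ell$ be odd and let $\Omega(D)$ count the prime factors of $D$ with multiplicity. Every $\ell$-extension of $\Q$ satisfies $\rk_\ell\Cl_E\le\Omega(D)-n+1$, and for every transitive $\ell$-group equality holds infinitely often.

In the second inequality of \eqref{eq:KW} we can asymptotically replace $1.3841\,rnd$ by $1$. For $\ell=2$ this is best possible for every group and every base field.

\begin{theorem}\label{thm:disc}
Fix a number field $F$ and a transitive $\ell$-group $G\le S_n$. As $E/F$ runs through the extensions with group $G$,
\[
\frac1{\ell-1}\le\limsup_{D\to\infty}\ \rk_\ell\Cl_E\cdot\frac{\log\log D}{\log D}\le1 .
\]
\end{theorem}

We do not prove Theorem \ref{thm:fixed} for $\zeta_\ell\in F$, nor with $m=1$, and we do not determine the constant in Theorem \ref{thm:disc} for odd $\ell$. The case $m=1$, $F=\Q$ would imply the minimal ramification conjecture \cite{BM} for $\ell$-groups of odd order; see \cite{KS} for known cases.

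Section \ref{sec:upper} contains the upper bounds. In Section \ref{sec:vary} we prove Theorem \ref{thm:bound} (ii) by removing unwanted ramification through base change, a strategy of Ozaki \cite{Oz} and Hajir, Maire and Ramakrishna \cite{HMR}. The last two sections prove Theorem \ref{thm:fixed}, for which we need many sums of arithmetic Milnor invariants \cite{Mor} to vanish. We show that certain invariants in which some prime occurs only once can be prescribed freely, in line with the heuristic of \cite{BE}. The other invariants resemble the spin of \cite{FIMR}. We cannot prescribe them, but we make them cancel by Ramsey's theorem. The use of cubes of primes together with a combinatorial selection goes back to Smith \cite{Smi} and is also the basis of \cite{KP2}. The analytic input is the Chebotarev theorem of Lemke Oliver and Smith \cite{LS}.

All results are unconditional.

\section{Upper bounds}\label{sec:upper}

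Here we prove Theorem \ref{thm:bound} (i) and Theorem \ref{thm:disc}. Let $\Gamma=\Gamma_F$ be the absolute Galois group of $F$ and let $\rho=\rk_\ell\Cl_F$. Let $\varphi:\Gamma\to G$ be the surjection belonging to $E$, and let $M=\F_\ell^n$ be the permutation module.

Denote by $\cZ$ the space of continuous cocycles $\Gamma\to M$ whose restriction to every inertia group, including those at infinity, is a coboundary. By Shapiro's lemma and Mackey's formula, the image of $\cZ$ in $H^1(F,M)=\Hom(\Gamma_E,\F_\ell)$ is the space of unramified characters. The coboundaries have dimension $n-1$, so
\begin{equation}\label{eq:Z}
\rk_\ell\Cl_E=\dim\cZ-n+1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bound} (i)]
Choose an inertia group $T_v\le\Gamma$ for each $v$ ramified in $E$, and elements $z_1,\dots,z_\rho\in\Gamma$ lifting a basis of $\Cl_F/\ell$. Let $c\in\cZ$. The image $H$ of $(c,\varphi):\Gamma\to M\rtimes G$ is an $\ell$-group, and $(c,\varphi)$ is unramified wherever $\varphi$ is. Hence the Frattini quotient of $H$ modulo the images of the $T_v$ is a quotient of $\Cl_F/\ell$. So the images of the $T_v$ and the $z_j$ generate $H$, and $c=0$ if $c$ vanishes on all of them.

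The coboundaries on $T_v$ form a space of dimension $\dim M/M^{I_v}=\ind(I_v)$. Therefore $\dim\cZ\le n\rho+\sum_v\ind(I_v)$, and we apply \eqref{eq:Z}.
\end{proof}

\begin{remark}
The same proof works for narrow class groups, with the sum taken over finite $v$. Also, $T_v$ may be replaced by any closed subgroup with the same image in the maximal elementary abelian $\ell$-quotient of $\Gamma$. This gives the refinement at the wild prime in \cite{Liu}.
\end{remark}

For an extension of type $(G;g_1,\dots,g_t)$ we put
\[
W=(g_1-1)M\oplus\dots\oplus(g_t-1)M\oplus M^\rho .
\]
By \eqref{eq:Z}, equality holds in \eqref{eq:bound} as soon as $|\cZ|\ge|W|$. If $\omega_i\in(g_i-1)M$, then $(\omega_i,g_i)\in M\rtimes G$ is conjugate under $M$ to $(0,g_i)$. So a cocycle $c$ is a coboundary on any subgroup that $(c,\varphi)$ maps into $\langle(\omega_i,g_i)\rangle$.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
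Let $d=[F:\Q]$ and $a_p=\sum_{v\mid p}\ind(I_v)\le nd$. The exponent of $v$ in the discriminant is at least $\ind(I_v)$, so $\sum_pa_p\log p\le\log D$. With $y=\log D/\log\log D$ we obtain
\[
\sum_pa_p\le nd\,\pi(y)+\frac{\log D}{\log y}=(1+o(1))\frac{\log D}{\log\log D}.
\]
The other terms in \eqref{eq:bound} are bounded, which gives the upper bound.

For the lower bound fix a surjection $\varphi_0:\Gamma\to G$, which exists by Shafarevich's theorem, and let $L$ be the field it cuts out. Let $z\in G$ be central of order $\ell$. Since $G$ is transitive, $z$ has no fixed points. Let $p_1,\dots,p_t$ be the first $t$ rational primes that split completely in $L(\zeta_{2\ell})$, and let $\chi:\Gamma_\Q\to\langle z\rangle$ have conductor $p_1\cdots p_t$. Then $\varphi_0\chi$ is surjective and defines an extension $E/F$ with
\[
\log D=(1-1/\ell)nd\sum_i\log p_i+O(1)\sim(1-1/\ell)nd\,t\log t .
\]
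The orbits of $z$ define a subfield $E'$ of $E$ that does not depend on $t$. The extension $E/E'$ is cyclic of degree $\ell$ and ramifies at the $tnd/\ell$ primes above the $p_i$. By class field theory, the characters $\Gamma_{E'}\to\F_\ell$ unramified outside these primes form a space of dimension at least $tnd/\ell-O(1)$. They become unramified over $E$ by Abhyankar's lemma. Hence $\rk_\ell\Cl_E\ge tnd/\ell-O(1)$, as required.
\end{proof}

For $\ell=2$ these fields attain \eqref{eq:bound} up to a constant depending only on $F$ and $G$.

\section{Sharpness for every type}\label{sec:vary}

In this section we prove Theorem \ref{thm:bound} (ii). We first recall some class field theory, assuming that $F$ is totally complex or $\ell$ is odd. For a finite set $S$ of prime ideals let
\[
V^S=\{a\in F^\times:\ell\mid v(a)\text{ for all finite }v\notin S\}/F^{\times\ell},\qquad V=V^\emptyset .
\]
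The dimension of $V$ is at least $\rho$ plus the unit rank. Suppose we are given characters $\eta_v:F_v^\times\to\F_\ell$ for $v\in S$, and $\eta_v:\mathcal O_v^\times\to\F_\ell$ for the other finite $v$, almost all zero. Each $\eta_v$ defines a linear form on $V^S$, and
\begin{equation}\label{eq:cft}
\text{the $\eta_v$ come from a character $\Gamma\to\F_\ell$}\iff\sum_v\eta_v=0\text{ on }V^S .
\end{equation}
A prime $\fq\notin S$ with $N\fq\equiv1\pmod\ell$ has a nonzero $\eta_\fq$, unique up to scalars. Its linear form is given by the Frobenius of a prime above $\fq$ in the extension $F(\zeta_\ell,\sqrt[\ell]{V^S})/F(\zeta_\ell)$. By Chebotarev's theorem every linear form on $V^S$ arises from infinitely many $\fq$.

\begin{lemma}\label{lem:base}
Let $F$ be totally complex with $[F:\Q]\ge2\rho+8$, and let $S$ be a finite set of prime ideals. Let $R$ be empty, or let $R=\{\fr\}$ with $\fr\notin S$ and $N\fr\equiv1\pmod\ell$. Let $A$ be the Galois group of the maximal elementary abelian $\ell$-extension of $F$ unramified outside $R$. Then there is a cyclic extension $F'/F$ of degree $\ell$ with $\rk_\ell\Cl_{F'}=\dim A$, which is inert at $S$ and ramifies at $R$ and at some prime outside $R$.
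\end{lemma}

\begin{proof}
Put $a=\dim A\le\rho+1$, so that $\dim V\ge2\rho+3>2a$. Fix $\eta_\fr\ne0$; if $R$ is empty, omit $\eta_\fr$ below. We choose primes $\fq_1,\dots,\fq_a\notin S\cup R$ whose Frobenius elements form a basis of $A$, and whose forms $\eta_{\fq_i}$ on $V$ are linearly independent modulo $\eta_\fr$. This is possible because prescribing the Frobenius in $A$ leaves at least $\ell^{\dim V-a}>\ell^a$ possible forms, while at most $\ell^a$ are forbidden.

For $\fp\in S$ let $\eta_\fp$ be the valuation modulo $\ell$. Choose a new prime $\fq_0$ such that the sum of all these forms and $\eta_{\fq_0}$ vanishes on $V^S$. By \eqref{eq:cft} we get a character $\chi$. The field $F'$ that it cuts out has the required local behaviour.

Let $C=\Cl_{F'}/\ell$, and consider an unramified character $\Gamma_{F'}\to\F_\ell$ invariant under $\Gal(F'/F)$. It extends to a character $\Gamma\to\F_\ell$, since inertia at $\fq_0$ splits the corresponding central extension. After subtracting a multiple of $\chi$, the extended character is unramified at $\fq_0$. By \eqref{eq:cft} and linear independence it is then unramified at all $\fq_i$, so it is a character of $A$. Conversely, the characters of $A$ restrict injectively to $\Gamma_{F'}$ and become unramified there.

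Thus the Artin map identifies the coinvariants of $C$ with $A$. By Nakayama's lemma the primes above $\fq_1,\dots,\fq_a$ generate $C$ as a Galois module. These primes are invariant, so $\dim C=a$.
\end{proof}

\begin{proposition}\label{prop:real}
Let $H\ne1$ be a finite $\ell$-group with minimal generating set $x_1,\dots,x_t$, $z_1,\dots,z_\rho$. Then there are a number field $F$ with $\rk_\ell\Cl_F=\rho$ and a surjection $\Gamma_F\to H$ that ramifies only at $t$ tame prime ideals, with inertia groups $\langle x_1\rangle,\dots,\langle x_t\rangle$.
\end{proposition}

\begin{proof}
Start with $\Q(\zeta_{16})$, which has class number one. Apply Lemma \ref{lem:base} $\rho$ times, each time with a prime $\fr$ whose form vanishes on $V$. Each step raises the rank by one. We arrive at a totally complex field $F$ with $\rk_\ell\Cl_F=\rho$ and $[F:\Q]\ge2\rho+8$.

Choose a set $S=\{\fp_1,\dots,\fp_t\}$ of primes not above $\ell$ that split completely in $F(\zeta_{|H|},\sqrt[\ell]V)$. Let $\tau_i$ and $\sigma_i$ be a generator of tame inertia and a Frobenius at $\fp_i$. By \eqref{eq:cft} there is a surjection $\psi$ from $\Gamma$ onto the Frattini quotient of $H$ that is unramified outside $S$ and sends $\tau_i$ to the class of $x_i$. We lift $\psi$ to $H$ through central extensions of order $\ell$. We keep these properties and the value of $\rho$, but allow $F$ to grow. Each base change from Lemma \ref{lem:base} preserves surjectivity, because it ramifies at a prime where $\psi$ does not.

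For one step, first apply the lemma with $R=\emptyset$ several times. This replaces $\sigma_i$ by $\sigma_i^\ell$ each time, so we may assume $\psi(\sigma_i)=1$. Then $\tau_i\mapsto x_i$, $\sigma_i\mapsto1$ is a local lift at $\fp_i$. At all other places there is an unramified lift. The Hasse principle for $H^2(F,\F_\ell)$ gives a global lift, which is automatically surjective.

On inertia, the global lift differs from the local ones by characters $\eta_v$. If $\sum\eta_v=0$ on $V$, we remove the difference by a twist, using \eqref{eq:cft}. Otherwise we can do so at the cost of ramification of order $\ell$ at one new prime $\fr$, whose form on $V$ is nonzero. Then $\dim A=\rho$ for $R=\{\fr\}$. The base change of Lemma \ref{lem:base} now removes the ramification at $\fr$, by Abhyankar's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound} (ii)]
Complete the $g_i$ to generators $g_1,\dots,g_{t+\rho}$ of $G$. Let $e_i$ be the standard basis of $\F_\ell^{t+\rho}$. Let $H$ be generated by the elements
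\[
\bigl(e_i,(\omega_i,g_i)_{\omega\in W}\bigr)\in\F_\ell^{t+\rho}\times\prod_{\omega\in W}(M\rtimes G),\qquad1\le i\le t+\rho .
\]
They form a minimal generating set, so Proposition \ref{prop:real} applies. The projection to $G$ gives an extension $E/F$ of the required type. The projections to the factors $M\rtimes G$ give $|W|$ distinct elements of $\cZ$.
\end{proof}

\section{Equidistribution of Milnor invariants}\label{sec:milnor}

From now on $F$ and $n$ are fixed and $\zeta_\ell\notin F$; in particular $\ell$ is odd. This section leads up to Proposition \ref{prop:free}, which contains all the arithmetic needed to prescribe Milnor invariants.

Fix a set $\Sigma$ of primes of norm $\equiv1\pmod\ell$ whose forms $\eta_v$ are a basis of the dual of $V$. Fix a set $Z$ of $\rho$ further primes of norm $\equiv1\pmod\ell$ whose classes are a basis of $\Cl_F/\ell$. Let $K_0/\Q$ be a finite Galois extension containing $\zeta_{\ell n}$, $\sqrt[\ell]V$ and the Hilbert class field of $F$. Let $\Sigma_0$ consist of $\infty$, the primes ramified in $K_0$, and the primes below $\Sigma\cup Z$.

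A \emph{marked prime} is a rational prime $p\notin\Sigma_0$ that splits completely in $K_0$, together with a place of $\overline\Q$ above it. It determines a prime of $F$, which we also call $p$, and a decomposition group. In the latter we choose a Frobenius $\sigma_p$ and an inertia element $\tau_p$ with $\tau_p(\sqrt[\ell]p)=\zeta_\ell\sqrt[\ell]p$.

\begin{lemma}\label{lem:cheb}
For every $\nu\in\N$ there is a finite set $P_\nu$ of more than $\nu$ primes, each larger than $\nu$ and marked, with the following property. Let $L\supseteq K_0$ be Galois over $\Q$ of degree at most $\nu$, and unramified outside $\Sigma_0$ and at most $\nu$ primes of $P_\nu$. Then for each $g\in\Gal(L/K_0)$ the proportion of $r\in P_\nu$ with $\sigma_r|_L=g$ is within $1/\nu$ of $1/[L:K_0]$.
\end{lemma}

\begin{proof}
We use \cite[Definition 1.8 and Theorem 1.9]{LS} in the following form. For fixed $\nu$ and $0<\epsilon<1$ there is $c>0$ such that all but $\Delta^{\epsilon+o(1)}$ of the Galois fields $K\ne\Q$ of degree at most $\nu$ and absolute discriminant at most $\Delta$ satisfy
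\[
\Bigl|\sum_{p\le X}\chi(\mathrm{Frob}_p)\Bigr|\le\frac X{\log X}\exp(-c\sqrt{\log X})
\]
for all faithful irreducible characters $\chi$ of $\Gal(K/\Q)$ and all $X\ge(\log\Delta)^{2+\nu/(2\epsilon)}$.

Let $X\to\infty$. Consider the Galois fields of degree at most $\nu$ that are unramified outside $\Sigma_0$ and at most $\nu$ primes in $(\sqrt X,X]$. Their discriminants are $X^{O(1)}$, and hence so is their number \cite{Sch}. If $\epsilon$ is small enough, at most $\sqrt X$ of them are exceptional. Let $P_\nu$ consist of the primes in $(\sqrt X,X]$ that split completely in $K_0$ and ramify in none of these exceptional fields. The last condition removes only $O(\sqrt X)$ primes.

Let $L$ be as in the statement. A Galois subfield of $L$ is either not exceptional, or is one of the finitely many fields of degree at most $\nu$ unramified outside $\Sigma_0$. To the latter the usual Chebotarev theorem applies. So the character sum is $o(X/\log X)$ for every nontrivial irreducible character of $\Gal(L/\Q)$, uniformly in $L$. This proves the assertion for conjugacy classes.

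Now mark the primes independently at random, so that each Frobenius is uniform in its class. By Hoeffding's inequality, the assertion fails for a given pair $(L,g)$ with probability exponentially small in $|P_\nu|$. There are only $X^{O(1)}$ pairs, so some marking works for large $X$.
\end{proof}

The choice of $\sigma_r$ modulo inertia plays no role here, because the few primes ramified in $L$ are negligible.

Put $P=P_\nu$, and let $\cG$ be the Galois group of the maximal pro-$\ell$ extension of $F$ unramified outside $\Sigma\cup P$. For $p\in P$ put $x_p=\tau_p$ and $y_p=\sigma_p$. For $z\in Z$ let $x_z$ be a Frobenius, and for $v\in\Sigma$ let $y_v$ be a generator of tame inertia.

By \eqref{eq:cft}, the characters $\cG\to\F_\ell$ are unramified at $\Sigma$ and have arbitrary ramification at $P$. Hence the $x_b$, $b\in P\cup Z$, generate $\cG$ minimally, and the $y_v$, $v\in\Sigma$, lie in the Frattini subgroup. Let $\cF$ be the free pro-$\ell$ group on the $x_b$. We fix lifts to $\cF$ of the $y_a$, $a\in P\cup\Sigma$, and denote them by the same letters. Changing $\sigma_p$ by inertia, we may assume that $x_p$ has exponent sum zero in $y_p$.

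No nontrivial element of $V$ is an $\ell$-th power at all places of $\Sigma$. By Koch's theorem \cite[Theorems 6.14 and 11.3]{Koch}, $\cG$ is therefore defined by the tame local relations $\sigma\tau\sigma^{-1}=\tau^{Nv}$ at the places $v\in\Sigma\cup P$. In particular, a homomorphism $\psi$ from $\cF$ to a finite $\ell$-group factors through $\cG$ if
\begin{equation}\label{eq:rel}
\begin{aligned}
&\psi(x_p)^{\ell n}=1\text{ and }[\psi(x_p),\psi(y_p)]=1&&\text{for }p\in P,\\
&\psi(y_v)\text{ is central and }\psi(y_v)^\ell=1&&\text{for }v\in\Sigma.
\end{aligned}
\end{equation}

The Magnus embedding $x_b\mapsto1+X_b$ into noncommutative power series over $\F_\ell$ gives expansions
\[
y_a=\sum_w\mu(a;w)X_w ,
\]
where $w$ runs over the words in $P\cup Z$. The coefficients are the Milnor invariants. They satisfy the shuffle relations \cite{CFL}: if $w_1$ and $w_2$ have no common letter, then $\mu(a;w_1)\mu(a;w_2)$ is the sum of $\mu(a;w)$ over the shuffles $w$ of $w_1$ and $w_2$.

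\begin{definition}
The \emph{support} of $\mu(a;w)$ is the set of elements of $P$ that equal $a$ or occur in $w$. Let $U\subseteq P$.
\begin{enumerate}
\item The \emph{table} on $U$ is the list of all $\mu(a;w)$ with support in $U$ and length $|w|\le n+1$. It is \emph{unlinked} if $\mu(p;q)=0$ for all $p,q\in U$.
\item The \emph{multilinear coefficients} on $U$ are the $\mu(a;w)$ with $a\in U$ and $w$ an ordering of $U\setminus\{a\}$. For given $a$ we collect them in $\Lambda_a=\sum_w\mu(a;w)X_w$.
\item For $p\in U$ put $J_p=\{(p,p)\}\cup(\{p\}\times Z)\cup(\Sigma\times\{p\})$ and
\[
\alpha_p(U)=\Bigl(\sum_w\mu(a;wb)\Bigr)_{(a,b)\in J_p},
\]
where $w$ runs over the orderings of $U\setminus\{p\}$.
\end{enumerate}
\end{definition}

In an unlinked table all coefficients of length one vanish, because $y_v$ lies in the Frattini subgroup and the primes of $P$ split in the Hilbert class field.

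Given the multilinear coefficients on the proper subsets of $U$, the shuffle relations confine $\Lambda_a$ to a coset of the space of multilinear Lie polynomials in the $X_u$, $u\in U\setminus\{a\}$. For any $r\in U\setminus\{a\}$, the coefficients of the words ending in $r$ are affine coordinates on this coset. Indeed, shuffling $w_1r$ with $w_2$ shows by induction on $|w_2|$ that they determine $\mu(a;w_1rw_2)$, and the brackets $[X_{u_1},[X_{u_2},\dots,X_r]]$ form the dual basis.

We now let $\nu\to\infty$. A uniformly random injection $\{1,\dots,t\}\to P_\nu$ gives a random table on $\{1,\dots,t\}$. Along a subsequence of $\nu$ these distributions converge for all $t$. The limit is a random table on $\N$ whose distribution is invariant under permutations. By the Aldous--Hoover theorem \cite[Theorem 7.22]{Kal} it can be realized as follows. There are independent uniform variables $\theta_Y\in[0,1]$, indexed by the finite sets $Y\subset\N$, such that the table on an ordered set $U$ is a measurable function of $(\theta_Y)_{Y\subseteq U}$. This function depends only on $|U|$.

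\begin{proposition}\label{prop:free}
Let $U\subset\N$ with $2\le|U|\le n+1$, and condition on $(\theta_Y)_{Y\subsetneq U}$. Almost surely on the event that all proper subsets of $U$ are unlinked, the following hold.
\begin{enumerate}
\item The tuple $(\Lambda_a)_{a\in U}$ is uniformly distributed on its product of cosets.
\item Condition further on any value of $(\Lambda_a)_{a\in U}$ for which $U$ is unlinked. Then for each $p\in U$ the vector $\alpha_p(U)$ is uniformly distributed on $\F_\ell^{J_p}$.
\end{enumerate}
\end{proposition}

The proof rests on a reciprocity law. Let $U\subseteq P$, fix $r\in U$ and put $U_0=U\setminus\{r\}$. For each $u\in U$ take a second prime $u'\in P$, all these primes being distinct. They form a \emph{cube}. Its \emph{vertices} are the sets obtained by choosing $u$ or $u'$ for each $u$, and we identify each vertex with $U$. Consider the following conditions.
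\begin{itemize}
\item[(C0)] All vertices have the same table on $U_0$, and it is unlinked.
\item[(C1)] The same holds for every proper subset of $U$.
\item[(C2)] In addition to (C1), all vertices are unlinked and have the same multilinear coefficients on $U$.
\end{itemize}
We study $\mu(a;wr)$ for two kinds of pairs $(a,w)$, each attached to some $p\in U_0$.
\begin{itemize}
\item \emph{First kind:} $a=p$, and $w$ is an ordering of $U_0\setminus\{p\}$.
\item \emph{Second kind:} $w=w_0b$, where $(a,b)\in J_p$ and $w_0$ is an ordering of $U_0\setminus\{p\}$.
\end{itemize}
We obtain $\mathbf w$ from $w$ by replacing each letter $u\in U_0\setminus\{p\}$ by the formal difference $u-u'$. We put $\mathbf r=r-r'$ and extend $\mu$ multilinearly.

\begin{lemma}\label{lem:rec}
Assume \textup{(C0)}. There are functions $\Xi_{a,w}:\Gamma\to\F_\ell$, independent of $r$ and $r'$, with the following properties.
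\begin{enumerate}
\item They factor through a Galois extension whose degree is bounded in terms of $F$ and $|U|$, and which is unramified outside $\Sigma_0$ and the $u,u'$ with $u\in U_0$.
\item We have $\mu(a;\mathbf w\mathbf r)=\Xi_{a,w}(\sigma_r)-\Xi_{a,w}(\sigma_{r'})$, under \textup{(C1)} for the first kind and under \textup{(C2)} for the second kind.
\item Let $\Xi=\sum\kappa_{a,w}\Xi_{a,w}$ with coefficients not all zero. Suppose that the pairs are all of the first kind, or all of the second kind with the same $p$. Then there are $\gamma\in\Gamma$ and $\delta\ne0$ such that $\Xi(\gamma g)=\Xi(g)+\delta$ for all $g$. The element $\gamma$ is trivial in $\cG$ and lies in the normal closure of $\tau_u$ for every $u\in U_0$. In the second case, all functions of the first kind are invariant under $g\mapsto\gamma g$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A unipotent representation.} Write $w=b_1\cdots b_j$ and $\mathbf w=\mathbf b_1\cdots\mathbf b_j$. Every $\mathbf b_i$ with $i<j$ is a difference. Let $M_w$ have basis $e_0,\dots,e_j$ over $\F_\ell$, and let $E_i$ send $e_i$ to $e_{i-1}$ and kill the other basis vectors. Define a representation $\varphi_w$ of $\cF$ on $M_w$ by $x_{b_i}\mapsto1+E_i$, and by $x_{b_i'}\mapsto1-E_i$ if $\mathbf b_i$ is a difference. All other generators act trivially.

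The entries of $\varphi_w(y_q)$ above the diagonal are the numbers $\mu(q;\mathbf b_i\cdots\mathbf b_{i'})$. By (C0), such a number vanishes if each of its terms is supported in a vertex and does not involve $r$ or $r'$. Indeed, either the word contains a difference and the terms cancel in pairs, or it has length one.

It follows that $\varphi_w(y_a)=1$ and that $\varphi_w(y_v)=1$ for $v\in\Sigma$. Let $q$ be a prime of $P$ occurring in $\mathbf b_i$. The matrix $\varphi_w(y_q)$ commutes with $E_i$ if the entries for the subwords ending in $\mathbf b_{i-1}$ or beginning with $\mathbf b_{i+1}$ vanish, and they do. By \eqref{eq:rel}, $M_w$ is a $\cG$-module.

\emph{The dual cocycle.} Let $T$ consist of the places of $F$ above $\Sigma_0$ and the primes $u,u'$ with $u\in U_0$. For $v\in T$ define $\cL_v\subseteq H^1(F_v,M_w)$ to be the whole group if $v\in\Sigma$, zero if $v\in Z$, and the kernel of restriction to inertia otherwise. For a class $c$ let $\lambda(c)$ be the $e_0$-coordinate of $c(y_a)$. Since $y_a$ acts trivially, this is a well defined linear form on $\cL_a$.

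We claim that $\lambda(c)=0$ for every global class $c$ that is unramified outside $T$ and lies in all $\cL_v$. Such a cocycle factors through $\cG$ and satisfies $c(x_b)\in(x_b-1)M_w$ for every $b\in P\cup Z$. So $c(x_b)$ is a multiple of $e_{i-1}$ if $b$ occurs in $\mathbf b_i$, and is zero otherwise. Hence $\lambda(c)$ is a linear combination of numbers $\mu(a;\mathbf b_1\cdots\mathbf b_{i-1}b)$ with $b$ occurring in $\mathbf b_i$. These vanish for the same reason as above, which proves the claim.

Put $M_w^*=\Hom(M_w,\mu_\ell)$. By Poitou--Tate duality \cite[(8.6.10)]{NSW}, the classes unramified outside $T$ have images in $\bigoplus_{v\in T}H^1(F_v,M_w)$ and $\bigoplus_{v\in T}H^1(F_v,M_w^*)$ that are exact annihilators of each other. The claim therefore gives a cocycle $\xi_{a,w}:\Gamma\to M_w^*$, unramified outside $T$, such that
\begin{equation}\label{eq:xi}
\sum_{v\in T}\inv_v(c_v\cup\xi_{a,w})=\lambda(c_a)\qquad\text{for all }(c_v)\in\bigoplus_{v\in T}\cL_v .
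\end{equation}
Identify $\mu_\ell$ with $\F_\ell$ by means of $\zeta_\ell$, and put $\Xi_{a,w}(g)=\pm\xi_{a,w}(g)(e_j)$, with a sign fixed below. Then (i) holds.

\emph{Proof of (ii).} Define $\varphi_{wr}$ in the same way from the word $\mathbf w\mathbf r$. To verify \eqref{eq:rel} for it, we need the entries described above to vanish at the primes occurring in $\mathbf w\mathbf r$. We also need all entries of $\varphi_{wr}(y_v)-1$, $v\in\Sigma$, to vanish except the corner. For a pair of the first kind, or with $b\in Z$, the coefficients concerned do not involve $p$, so (C1) applies. If $b=p$, they have proper support or are multilinear coefficients on $U$, so (C2) applies. For the same reasons $\varphi_w(y_r)=\varphi_w(y_{r'})=1$.

The last column of $\varphi_{wr}$ is thus a cocycle $c:\cG\to M_w$. It satisfies $c(x_r)=e_j$ and $c(x_{r'})=-e_j$, and it vanishes on the other generators. So it lies in every $\cL_v$, and $\lambda(c)=\mu(a;\mathbf w\mathbf r)$. At $q\in\{r,r'\}$ the modules are trivial and $\xi_{a,w}$ is unramified. The formula for the tame symbol gives
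\[
\inv_q(c\cup\xi_{a,w})=\pm\xi_{a,w}(\sigma_q)(c(\tau_q)),
\]
with a universal sign by our normalization of $\tau_q$. The sum of all local invariants is zero. Together with \eqref{eq:xi} this gives (ii) for the right choice of sign.

\emph{Proof of (iii).} Choose a word $w=b_1\cdots b_j$ that occurs in $\Xi$ with a nonzero coefficient. Then $\xi_0(g)=\sum_a\kappa_{a,w}\xi_{a,w}(g)(e_0)$ is a cocycle with values in $\mu_\ell$.

If $\kappa_{p,w}\ne0$, then by \eqref{eq:xi} the cocycle $\xi_0$ pairs nontrivially with an unramified character at $p$. So $\xi_0(\tau_p)\ne0$, and we put $g_0=\tau_p$. Otherwise $\kappa_{v,w}\ne0$ for some $v\in\Sigma$, and $p$ occurs in $w$. By \eqref{eq:xi}, $\xi_0$ is nonzero at $v$, and we take $g_0$ in a decomposition group at $v$ with $\xi_0(g_0)\ne0$. In both cases $g_0$ fixes $\zeta_\ell$.

Let $F(\ell)$ be the maximal pro-$\ell$ extension of $F$. Since $\zeta_\ell\notin F$, some $s\in\Gamma$ fixes $F(\ell)$ and moves $\zeta_\ell$. Put
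\[
\gamma_0=[s,g_0],\qquad\gamma_i=[x_{b_i},\gamma_{i-1}],\qquad\gamma=\gamma_j,
\]
where $[g,h]=ghg^{-1}h^{-1}$. Then $\xi_0(\gamma_0)=(s-1)\xi_0(g_0)\ne0$, and $\gamma$ lies in the normal closure of $\tau_u$ for every $u\in U_0$.

All $\gamma_i$ fix $F(\ell)(\zeta_\ell)$. On the subgroup fixing this field, each $\xi=\xi_{a',w'}$ is an equivariant homomorphism, and $\xi(\gamma g)=\xi(\gamma)+\xi(g)$. If $w'$ has length $j'\le j$, then
\[
\xi(\gamma)(e_{j'})=\xi(\gamma_0)\bigl((x_{b_1}^{-1}-1)\cdots(x_{b_j}^{-1}-1)e_{j'}\bigr).
\]
The vector on the right is $(-1)^je_0$ if $w'=w$, and zero otherwise. Hence $\delta=\pm\xi_0(\gamma_0)\ne0$. The last assertion follows because words of the first kind are shorter than words of the second kind.
\end{proof}

The first step of this proof also applies when $w$ is an ordering of $U_0$ and all its letters are replaced by differences. We then let $\Xi'_w(g)$ be the corner entry of $\varphi_w(g)$. It satisfies (i), it factors through $\cG$, and $\mu(r;\mathbf w)=\Xi'_w(\sigma_r)$.

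\begin{proof}[Proof of Proposition \ref{prop:free}]
Write $\e(x)=\exp(2\pi ix/\ell)$. It suffices to show that
\begin{equation}\label{eq:cond}
\EE\bigl(f\mid(\theta_Y)_{Y\subsetneq U}\bigr)=0
\end{equation}
for the following functions $f=1_{\mathcal E}\,\e(Q)$ of the table on $U$.

For (i), the event $\mathcal E$ prescribes unlinked tables on the proper subsets, and $Q$ is a nonconstant affine function on the product of cosets. Choose $r\in U$ such that $Q$ depends on some $\Lambda_a$ with $a\ne r$. Up to a constant, $Q$ is a nontrivial combination of coefficients $\mu(a;wr)$ of the first kind, plus a combination of multilinear coefficients $\mu(r;w)$.

For (ii), $\mathcal E$ also prescribes the multilinear coefficients on $U$, with $U$ unlinked, and $Q$ is a nonzero linear form in $\alpha_p(U)$. Choose any $r\ne p$. Shuffle $r$ with $w_0b$ and sum over the orderings $w_0$ of $U\setminus\{p,r\}$. Since $\mu(a;r)=0$, the $(a,b)$-coordinate of $\alpha_p(U)$ equals $-\sum_{w_0}\mu(a;w_0br)$. So $Q$ is a nontrivial combination of coefficients of the second kind.

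We use the box norm \cite{Gow}. By definition, $\|f\|^{2^{|U|}}$ is the mean over cubes of the product of the values of $f$ at the vertices, with complex conjugation at the odd vertices. Applying the Cauchy--Schwarz inequality once for each $u\in U$ gives
\begin{equation}\label{eq:CS}
\Bigl|\EE\,f\prod_{u\in U}h_u\Bigr|\le\|f\|
\end{equation}
whenever $|h_u|\le1$ and $h_u$ does not depend on the variable $u$. This holds for functions on $P^U$. It also holds for the random table, where $h_u$ is a function of the $\theta_Y$ with $Y\subseteq U\setminus\{u\}$. Hence \eqref{eq:cond} follows if the box norm of $f$ on $P_\nu^U$ tends to zero. Tuples with repeated primes have proportion $o(1)$, and we ignore them.

Fix the primes $u'$, $u\in U$. Regard the product over the vertices as a function of the remaining vertex, which we call $U$. The factors from the other vertices have the form $h_u$. So do the conditions that $\mathcal E$ imposes on the proper subsets of $U$. Where all these factors are nonzero, (C1) holds.

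By Lemma \ref{lem:rec} (ii), the whole product therefore has the form $\Phi_{U_0}(\sigma_r)\prod_uh_u$, with $\Phi_{U_0}$ as follows. If (C0) fails, then $\Phi_{U_0}=0$. Otherwise let $\Xi$ and $\Xi'$ be the combinations of the $\Xi_{a,w}$ and of the $\Xi'_w$ that correspond to $Q$. In case (i),
\[
\Phi_{U_0}(g)=\e(\Xi(g)+\Xi'(g)).
\]
In case (ii), $\Phi_{U_0}(g)=\e(\Xi(g))$ if all $\Xi'_w(g)$ vanish and $\Xi_{a,w}(g)=\Xi_{a,w}(\sigma_{r'})$ for all pairs of the first kind, and $\Phi_{U_0}(g)=0$ otherwise. For $g=\sigma_r$ these equations say precisely that $U$ has the same multilinear coefficients as the other vertices, and then (C2) holds.

By a second use of \eqref{eq:CS}, it remains to show that the function $(U_0,r)\mapsto\Phi_{U_0}(\sigma_r)$ has box norm $o(1)$, uniformly in the $u'$. The $2^{|U|}$-th power of this norm is the mean, over new cubes on the index set $U_0$, of $|\EE_{r\in P}\Psi(\sigma_r)|^2$. Here $\Psi$ is the product of the functions $\Phi$ or $\overline\Phi$ attached to the vertices of the new cube.

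Suppose $\Psi\ne0$, and take $\gamma$ from Lemma \ref{lem:rec} (iii) for one vertex. Translation by $\gamma$ multiplies the factor of that vertex by $\e(\pm\delta)\ne1$. Every other factor comes from a field unramified at some prime of that vertex, so it is unchanged. For the same reason $\gamma$ fixes $K_0$. Thus $\Psi$ has mean zero on $\Gal(L/K_0)$, where $L$ is a field of bounded degree, Galois over $\Q$ and unramified outside $\Sigma_0$ and at most $3|U|$ primes of $P$. Lemma \ref{lem:cheb} now gives $\EE_r\Psi(\sigma_r)=O(1/\nu)$ uniformly.
\end{proof}

\section{Sharpness over a fixed base field}\label{sec:fixed}

We can now prove Theorem \ref{thm:fixed}. Call a table on a finite set $S\subset\N$ \emph{possible} if the random table takes this value with positive probability. It is then the table of a subset of $P_\nu$ for infinitely many $\nu$.

We modify possible tables by \emph{resampling at level $j$}, where $2\le j\le n+1$. Given a possible table on $S$, we can fix values of the $\theta_Y$ with $|Y|<j$ such that:
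\begin{itemize}
\item the given table has positive conditional probability;
\item every table of positive conditional probability is possible;
\item Proposition \ref{prop:free} holds for all $U\subseteq S$ of size $j$.
\end{itemize}
Indeed, the first condition has positive probability and the others hold almost surely. For $|U|=j$ let $\mathcal T_U$ be the set of tables on $U$ of positive conditional probability. The tables on the various $U$ are conditionally independent. So we may replace each of them by any element of $\mathcal T_U$, keep the tables on smaller sets, and extend the result to a possible table on $S$.

Suppose that $S$ is partitioned into \emph{blocks}, and let $B(q)$ be the block of $q$. Take a noncommuting variable $X_B$ for each block. Let $\phi$ be the substitution that sends $X_q$ to $X_{B(q)}$ for $q\in S$ and all other variables to zero. For $p\in S$ put $\tilde y_p=y_px_p^{-f_p}$, where $f_p$ is the total exponent in $y_p$ of the $x_q$ with $q\in B(p)$. The correction can be read off from the table in each degree, since
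\begin{equation}\label{eq:frame}
(1+X)^{f_p}=\prod_{q\in B(p)}\sum_{i\ge0}\mu(p;q^i)X^i .
\end{equation}
By construction, $\phi(\tilde y_p)$ contains no monomial $X_{B(p)}^i$ with $i>0$.

Put $\tilde y_v=y_v$ for $v\in\Sigma$, and let $\tilde\mu(a;w)$ denote the coefficients of $\tilde y_a$. For $a\in S\cup\Sigma$ and $b\in S\cup Z$ define the Fox derivatives
\[
A_{ab}=\sum_w\tilde\mu(a;wb)\,\phi(X_w).
\]
They satisfy
\begin{equation}\label{eq:fox}
\phi(\tilde y_a)=1+\sum_{q\in S}A_{aq}X_{B(q)} .
\end{equation}
We call the partitioned table \emph{$k$-flat} if no $A_{ab}$ has a term of degree at most $k$. It is $0$-flat if and only if it is unlinked.

\begin{proposition}\label{prop:flat}
For $0\le k\le n-1$ and every $N\ge1$ there is a possible $k$-flat table with $N$ blocks of size $(\ell^2n)^k$.
\end{proposition}

\begin{proof}
For $k=0$ we resample any possible table at level $2$. By Proposition \ref{prop:free} (i) we can make it unlinked.

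Now let $k\ge1$ and assume the result for $k-1$. We disregard words of length greater than $k+1$, and hence terms of degree greater than $k$ in the $A_{ab}$. The remaining coefficients have supports of size at most $k+2$, with equality only for multilinear coefficients.

\emph{Step 1: merging blocks.} Take a possible $(k-1)$-flat table with a very large number of blocks, which we call \emph{cells}. Order the underlying set so that the cells are intervals. Fix the data for resampling at level $k+1$. By Ramsey's theorem we can keep $N\ell^2n$ cells with the following property. For $i\le k+2$, the table and the sets $\mathcal T_U$ on a union of $i$ cells depend only on $i$, under the order preserving identification. Deleting the other cells preserves flatness. We form $N$ blocks, each consisting of $\ell^2n$ consecutive cells.

Merging changes $f_p$. Let $f$ be the total exponent in $y_p$ of a cell not containing $p$. By \eqref{eq:fox} and flatness for the cells, $(1+X)^f=1+\kappa X^{k+1}$ up to higher terms. Here $\kappa$ depends only on the position of $p$ in its cell and on the side on which the other cell lies. So merging changes only the coefficient of $X_p^{k+1}$ in $\tilde y_p$, and the table stays $(k-1)$-flat.

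Let $B$ be a block containing neither $a$ nor $b$, and consider a monomial of $A_{ab}$ involving $X_B$. Sort the words that contribute to it by the set of cells of $B$ that they meet. All sets of $i$ cells give the same contribution, and $\binom{\ell^2n}i\equiv0\pmod\ell$ for $1\le i\le k+1$. So the monomial has coefficient zero. In the same way $\phi(\tilde y_p)$ involves no variable other than $X_{B(p)}$. We conclude that
\begin{equation}\label{eq:step1}
\phi(\tilde y_p)=1,\qquad A_{vz}=0,\qquad(A_{ab})_{(a,b)\in J_p}=\Theta(p)\,X_{B(p)}^k
\end{equation}
for all $p\in S$, $v\in\Sigma$, $z\in Z$, with certain vectors $\Theta(p)\in\F_\ell^{J_p}$.

Let $p$ lie in the $i$-th cell of its block. Sorting words by cells once more, we see that $\Theta(p)$ is a linear combination of the numbers $\binom{i-1}j\binom{\ell^2n-i}{j'}$ with $j,j'\le k<n$. The coefficients depend only on the position of $p$ in its cell. As $n$ is a power of $\ell$, the vector $\Theta(p)$ depends only on this position and on $i\bmod n$.

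\emph{Step 2: removing $\Theta$.} Cut each block into $\ell$ segments of $\ell n$ consecutive cells, indexed cyclically by $\Z/\ell\Z$. For each segment fix a set $Y$ of $k$ elements of the next segment, and put $U_p=Y\cup\{p\}$ for every $p$ in the given segment. Since $\ell\ge3$, the sets $U_p$, $p\in S$, are distinct.

Divide each segment into classes according to the position in the cell and $i\bmod n$. Each class has $\ell$ elements. Within a class, the vector $\Theta(p)$, the table on $U_p$ and the set $\mathcal T_{U_p}$ do not depend on $p$. By Proposition \ref{prop:free} (ii), $\mathcal T_{U_p}$ contains a table with the same multilinear coefficients as the present one, but with $\alpha_p(U_p)$ decreased by $\Theta(p)$. We substitute it, making the same choice throughout each class, and keep the tables on all other sets of size $k+1$.

The multilinear coefficients on sets of size at most $k+1$ have not changed, so neither have the cosets attached to sets of size $k+2$. Resampling at level $k+2$ and using Proposition \ref{prop:free} (i), we restore the old multilinear coefficients on those sets.

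In total, only coefficients of length $k+1$ whose support is some $U_p$ have changed. The series \eqref{eq:frame} is unaffected. This is clear for $k\ge2$. For $k=1$ it holds because $\mu(p;qq)=0$ in an unlinked table, $\ell$ being odd.

Each $U_p$ lies in one block, so $\phi(\tilde y_p)$ still involves only $X_{B(p)}$ and hence still equals $1$. The $A_{vz}$ involve only supports of size at most $k$. Thus \eqref{eq:step1} persists, and $\Theta(u)$ changes by the sum of the changes of $\alpha_u(U_p)$ over all $p$ with $u\in U_p$. The term with $p=u$ is $-\Theta(u)$. The other terms come in groups of $\ell$ equal ones and cancel. So now $\Theta=0$.

\emph{Step 3: the remaining entries.} Only the terms of degree $k$ in the $A_{pq}$ with distinct $p,q\in S$ can still be nonzero. Fix $p$. We have $A_{pp}=0$, and \eqref{eq:fox} and \eqref{eq:step1} give $\sum_{q\in B}A_{pq}=0$ for every block $B$. So the row $(A_{pq})_q$ is a linear combination of rows of the following form: a monomial $X_{B_1}\cdots X_{B_k}$ in column $q$, its negative in column $q'$, and zeros elsewhere. Here $q,q'\ne p$ lie in the same block.

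For such a row choose distinct elements $u_i\in B_i\setminus\{p,q,q'\}$, and consider adding
\[
[X_{u_1},[X_{u_2},\dots,[X_{u_k},X_q-X_{q'}]\cdots]]
\]
to the expansion of $y_p$. The words that do not end in $q$ or $q'$ cancel in pairs under $\phi$. The others give $X_{u_1}\cdots X_{u_k}(X_q-X_{q'})$. So the effect on $A$ is exactly to add the given row to row $p$.

The bracket is a difference of multilinear Lie polynomials belonging to two sets of size $k+2$. By Proposition \ref{prop:free} (i), resampling at level $k+2$ allows us to add any linear combination of such brackets, for all $p$ at once. In this way we make the table $k$-flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Apply Proposition \ref{prop:flat} with $k=n-1$ and $N=t/m$. For infinitely many $\nu$ the resulting table is that of a set $S\subseteq P_\nu$. Index the list $g_1,\dots,g_t$ by $S$ in such a way that $g_p=g_B$ is constant on each block $B$. For $\omega\in W$ define $\psi_\omega:\cF\to M\rtimes G$ by
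\[
x_p\mapsto(\omega_p,g_p)\quad(p\in S),\qquad x_z\mapsto(\omega_z,1)\quad(z\in Z),\qquad x_q\mapsto1\quad(q\in P\setminus S).
\]
Let $X_B$ act on $M$ as $g_B-1$. Since $G$ is an $\ell$-group and $\dim M=n$, all monomials of degree at least $n$ act as zero. By flatness, so do all the $A_{ab}$.

The $M$-component of $\psi_\omega(\tilde y_a)$ is $\sum_bA_{ab}\omega_b=0$. By \eqref{eq:fox} its $G$-component acts trivially on $M$, so it is $1$. Hence $\psi_\omega(y_v)=1$ for $v\in\Sigma$, and $\psi_\omega(y_p)$ is a power of $\psi_\omega(x_p)$ for $p\in S$. The exponent of $M\rtimes G$ divides $\ell n$. By \eqref{eq:rel}, $\psi_\omega$ factors through $\cG$, and it is unramified outside $S$.

The projection of $\psi_\omega$ to $G$ is surjective and independent of $\omega$. It defines an extension $E/F$ of type $(G;g_1,\dots,g_t)$. The projections to $M$ are $|W|$ distinct elements of $\cZ$, so \eqref{eq:bound} is an equality. Since the ramified primes exceed $\nu$, we obtain infinitely many such extensions.
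\end{proof}

\end{document}
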